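\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Main Question}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\bnd}{\partial}
\newcommand{\IH}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}%
\textbf{Induction hypothesis.} #1\end{minipage}}\par\medskip}

\title{Isolating Hamiltonian cycles by counting traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nederlof, Pilipczuk, Swennenhuis and W\k{e}grzycki [STACS'22] showed how to choose edge
weights, without seeing the graph, so that the lightest Hamiltonian cycle is likely to be
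unique. Their schemes need
\begin{itemize}[nosep]
\item $\Oh(n)$ random bits for arbitrary $n$-vertex graphs;
\item $\Oh(t\log n+\log^2 n)$ random bits for graphs of treewidth at most $t$; and
\item $\Oh(\sqrt n)$ random bits for graphs excluding a fixed minor.
\end{itemize}
We prove all three bounds with one construction and one short induction. The proof rests on an
elementary fact: whatever the edge weights, the restrictions of the lightest Hamiltonian cycles
to a vertex set with $b$ boundary vertices have at most $6^b$ different weights.

A small addition to the argument lowers the weights, which were exponential in the number of
random bits, to $n^{\Oh(\log n)}$ in all three cases.
\end{abstract}

\section{Introduction}

A weight function \emph{isolates} a family of sets if exactly one member of the family has
minimum total weight. By the Isolation Lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV},
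small independent random weights isolate any given nonempty family with good probability. This
is what allows many algorithms for connectivity problems to count solutions modulo two instead
of searching for them~\cite{CutCount}. To derandomize such an algorithm by trying all seeds,
one needs isolating weights that come from few random bits.

Chari, Rohatgi and Srinivasan~\cite{CRS} isolate a family of $Z$ subsets of an $m$-element set
with $\Oh(\log Z+\log m)$ random bits. For Hamiltonian cycles this gives $\Oh(n\log n)$.
Nederlof, Pilipczuk, Swennenhuis and W\k{e}grzycki~\cite{NPSW} removed the logarithmic factor,
and obtained much better bounds for graphs of small treewidth and for graphs excluding a minor.
Each of their three results has its own decomposition and its own induction over partial
solutions. This suggests the following.

\begin{question}
Is there one short argument behind all three bounds?
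\end{question}

\paragraph{The model.}
We use the model of~\cite{NPSW}. Graphs are simple and undirected, and the edges of an
$n$-vertex graph are identified, in an arbitrary way, with distinct numbers from
$[n^2]=\{1,\ldots,n^2\}$.

\begin{definition}
An \emph{isolation scheme} for Hamiltonian cycles on a graph class consists, for each $n$, of
a list of $\ell$ functions $[n^2]\to\mathbb{N}$ with the following property: the Hamiltonian
cycles of any Hamiltonian $n$-vertex graph in the class are isolated by at least half of the
list. The scheme \emph{uses $\log\ell$ random bits}. It is \emph{explicit} if each function
can be computed from its index in time polynomial in $n$.
\end{definition}

Thus a scheme knows $n$ and the class, but neither the graph nor a decomposition of it. All
schemes below are explicit, as they must be for use in derandomization.

\subsection{Our contribution}

\paragraph{One proof for three classes.}
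We give a new proof of the main result of~\cite{NPSW}.

\begin{theorem}[{\cite[Theorems 1.2--1.4]{NPSW}}]\label{thm:main}
Hamiltonian cycles have explicit isolation schemes with $\Oh(B)$ random bits and weights at
most $2^{\Oh(B)}$, where
\begin{enumerate}[label=(\alph*),nosep]
\item $B=n$ on all graphs;
\item $B=t\log n+\log^2 n$ on graphs of treewidth at most $t$; and
\item $B=\sqrt n$ on $H$-minor-free graphs, for any fixed graph $H$.
\end{enumerate}
The hidden constants are absolute in (a) and (b), and depend only on $H$ in (c).
\end{theorem}

The only earlier proof known to us is that of~\cite{NPSW}. It keeps, for every boundary
configuration of a subgraph, the lightest partial solution compliant with that configuration.
We keep only the lightest Hamiltonian cycles of the whole graph and count their restrictions,
which we call \emph{traces}. Configurations and compliance are then unnecessary, and so is the
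proof that optimality passes from a partial solution to its parts. A single covering lemma
takes the place of the intervals, tree segments and generalized elimination forests
of~\cite{NPSW}. We also need neither the rank theorem of~\cite{CKN} nor estimates on the
density of primes. The only outside results used are Bertrand's postulate and, in case~(c),
the separator theorem of~\cite{AST}, on which~\cite{NPSW} relies as well.

\paragraph{Smaller weights.}
The first open question of~\cite{NPSW} asks whether the weights can be made polynomial without
spending more randomness. We do not settle it, but our argument goes part of the way.

\begin{theorem}\label{thm:small}
In each case of Theorem~\ref{thm:main} there is an explicit isolation scheme with $\Oh(B)$
random bits and weights at most $n^{\Oh(\log n)}$.
\end{theorem}

\paragraph{The algorithmic consequence.}
For completeness we also derive the application given in~\cite{NPSW}.

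\begin{theorem}[{\cite[Theorem 1.5]{NPSW}}]\label{thm:alg}
Fix a graph $H$. Hamiltonicity of $H$-minor-free graphs can be decided deterministically in
time $2^{\Oh(\sqrt n)}$ and polynomial space.
\end{theorem}

\paragraph{Earlier work.}
Breaking ties by a sequence of hash functions, scale by scale, is the strategy
of~\cite{NPSW}, which follows Kallampally and Tewari~\cite{KT}; see also~\cite{MP}.
Alternating hashing with a rank bound is the basis isolation method of Agrawal, Gurjar, Korwar
and Saxena~\cite{AGKS}, extended to tree-shaped circuits in~\cite{ST}. Following the shrinking
family of global minimizers is familiar from the work of Fenner, Gurjar and
Thierauf~\cite{FGT} on perfect matchings.

Our Lemma~\ref{lem:weights} is a counterpart of~\cite[Theorem~4.6]{NPSW} that needs no
uniqueness hypothesis. Its proof uses the colorings of Cut\&Count~\cite{CutCount}, read as a
matrix factorization as in~\cite{BCKN}. The same rank method was recently applied to
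lexicographically first solutions in order to sparsify Hamiltonicity
instances~\cite{ALSX,KKN}; in particular, \cite[Lemma~3.5]{ALSX} uses a triangular matrix as
we do. The pair of separators and the seven groups in Lemma~\ref{lem:cover} are taken from the
proof of~\cite[Theorem~4.16]{NPSW}. What we add is the formulation in terms of traces, the
uniform proof that it allows, and Theorem~\ref{thm:small}.

\subsection{Organization}
Section~\ref{sec:informal} explains the idea and Section~\ref{sec:prelim} collects standard
facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Sections~\ref{sec:small}
and~\ref{sec:alg}, which that proof does not need, establish Theorems~\ref{thm:small}
and~\ref{thm:alg}. Section~\ref{sec:open} lists open problems.

\section{An informal overview}\label{sec:informal}

Start with all Hamiltonian cycles of the graph. In each round, draw a hash function on the
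edges and keep only those remaining cycles whose total hash value is least. Call a vertex set
$U$ with $b$ boundary vertices \emph{settled} if the remaining cycles leave at most $6^b$
different traces on $U$. The whole vertex set has no boundary, so it is settled exactly when
one cycle remains.

Suppose that the edges inside $U$ are covered by a constant number of settled subsets, each
with at most $b'$ boundary vertices. Then there are only $2^{\Oh(b')}$ traces on $U$, so
$\Oh(b'+\log n)$ fresh random bits give them pairwise different weights. But the traces can
never have more than $6^b$ different weights. Hence at most $6^b$ of them remain, and $U$ is
settled. The same fresh bits serve all the sets we need at a given scale.

In an arbitrary graph, split $U$ into thirds and cover it by the unions of two thirds. Sizes
decrease geometrically, so the costs of the scales add up to $\Oh(n)$. If the graph has small
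separators, we cover $U$ using those instead, and the cost of a scale drops to the size of a
separator, plus $\Oh(\log n)$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $G=(V,E)$ have $n\geq 3$ vertices. Cycles are treated as edge sets, and
$\omega(P)\coloneqq\sum_{e\in P}\omega(e)$. The \emph{boundary} $\bnd U$ of $U\subseteq V$
consists of the vertices of $U$ that have a neighbor outside $U$.

\paragraph{Hashing.}
By Bertrand's postulate we can fix a prime $p$ with $n^3\leq p\leq 2n^3$. For
$a\in\{0,\ldots,p-1\}$ and $e\in[n^2]$ put $h_a(e)\coloneqq a^e\bmod p$, an integer between
$0$ and $p-1$.

\begin{lemma}\label{lem:hash}
For distinct $P,Q\subseteq[n^2]$ and uniformly random $a$, we have
$\Pr[h_a(P)=h_a(Q)]\leq 1/n$.
\end{lemma}
\begin{proof}
Equality makes $a$ a root in $\F_p$ of $\sum_{e\in P}z^e-\sum_{e\in Q}z^e$, which is a nonzero
polynomial of degree at most $n^2$.
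\end{proof}

\paragraph{Separators.}
The three classes of Theorem~\ref{thm:main} are instances of one definition.

\begin{definition}\label{def:sep}
Let $c\geq 1$ and $0\leq\alpha\leq 1$. The graph $G$ is \emph{$(c,\alpha)$-separable} if for
all $S\subseteq U\subseteq V$ there is $X\subseteq U$ with $|X|\leq c|U|^\alpha$ such that no
component of $G[U]-X$ contains more than half of $S$.
\end{definition}

\begin{enumerate}[label=(\alph*)]
\item Every graph is $(1,1)$-separable: take $X=U$. For the same reason we may always assume
$c\leq n$.
\item Graphs of treewidth at most $t$ are $(t+1,0)$-separable. Indeed, for $S\neq\emptyset$,
root a tree decomposition of $G[U]$ of width at most $t$, and let $X$ be the bag of a deepest
node whose subtree covers more than half of $S$.
\item $H$-minor-free graphs are $(|V(H)|^{3/2},1/2)$-separable, and $X$ can be found in
polynomial time. This is the separator theorem of Alon, Seymour and Thomas~\cite{AST}, applied
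to $G[U]$ with the weight spread evenly over $S$.
\end{enumerate}

\section{Isolating Hamiltonian cycles}\label{sec:main}

By these three facts, Theorem~\ref{thm:main} is a special case of the next statement. It also
contains the extension to hereditary separable classes in~\cite[Theorem~4.14]{NPSW}.

\begin{theorem}\label{thm:sep}
Fix $\alpha\in[0,1]$. Let $B\coloneqq cn^\alpha$ if $\alpha>0$, and
$B\coloneqq c\log n+\log^2n$ if $\alpha=0$. Hamiltonian cycles in $(c,\alpha)$-separable
graphs have an explicit isolation scheme with $\Oh(B)$ random bits and weights at most
$2^{\Oh(B)}$. It succeeds with probability at least $1-1/n$.
\end{theorem}

Throughout this section, $G$ is a Hamiltonian $(c,\alpha)$-separable graph.

\subsection{Traces have few weights}

For $\omega\colon E\to\mathbb{R}$, let $\Min(\omega)$ be the family of Hamiltonian cycles of
minimum weight. The \emph{trace} $C[U]$ of a cycle $C$ on $U\subseteq V$ is the set of edges
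of $C$ with both ends in $U$. We write
\[
\Tr(\omega,U)\coloneqq\{C[U]: C\in\Min(\omega)\}.
\]

\begin{lemma}\label{lem:weights}
For all $\omega\colon E\to\mathbb{R}$ and $U\subseteq V$, the members of $\Tr(\omega,U)$ have
at most $6^{|\bnd U|}$ different weights under $\omega$.
\end{lemma}
\begin{proof}
If $\bnd U=\emptyset$, then $U=\emptyset$ or $U=V$ because $G$ is connected, and there is just
one weight. So fix $x\in\bnd U$. Every trace has degree $2$ at the vertices of
$U\setminus\bnd U$ and degree $0$ outside $U$, so the traces have at most $3^{|\bnd U|}$
different degree vectors. Let $C_1,\ldots,C_q\in\Min(\omega)$ have traces
$P_i\coloneqq C_i[U]$ with a common degree vector and with $\omega(P_1)<\cdots<\omega(P_q)$.
It suffices to show that $q\leq 2^{|\bnd U|}$.

Put $Q_j\coloneqq C_j\setminus P_j$. Each graph $(V,P_i\cup Q_j)$ is $2$-regular. For $i=j$ it
is connected. For $i<j$ it is lighter than $C_j$, so it is not a Hamiltonian cycle and must be
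disconnected.

Let $N_{ij}$ be the number of red/blue colorings of $V$ in which $x$ is red and every edge of
$P_i\cup Q_j$ is monochromatic. If the graph has $\kappa$ components, then
$N_{ij}=2^{\kappa-1}$. So modulo $2$ the matrix $N$ is triangular with ones on the diagonal.
Its determinant is odd, and its rank is $q$.

On the other hand, the edges of $P_i$ lie inside $U$ and those of $Q_j$ lie inside
$U'\coloneqq(V\setminus U)\cup\bnd U$, where $U\cap U'=\bnd U$. Hence
\[
N_{ij}=\sum_\sigma f_i(\sigma)\,g_j(\sigma).
\]
Here $\sigma$ ranges over the colorings of $\bnd U$ with $x$ red, $f_i(\sigma)$ counts the
extensions of $\sigma$ to $U$ that make each edge of $P_i$ monochromatic, and $g_j(\sigma)$
does the same for $U'$ and $Q_j$. So the rank of $N$ is at most $2^{|\bnd U|}$.
\end{proof}

\subsection{Covering by smaller pieces}

For $i\geq 0$ let
\[
k_i\coloneqq 2\cdot(5/4)^i\qquad\text{and}\qquad b_i\coloneqq 10c\,k_i^\alpha .
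\]
A set $U\subseteq V$ is an \emph{$i$-piece} if $|U|\leq k_i$ and $|\bnd U|\leq b_i$.

\begin{lemma}\label{lem:cover}
For $i\geq 1$, every $i$-piece $U$ has subsets $U_1,\ldots,U_q$, with $q\leq 7$, that are
$(i-1)$-pieces and such that each edge of $G[U]$ lies inside some $U_j$.
\end{lemma}
\begin{proof}
Let $s\coloneqq ck_i^\alpha$, so that $b_i=10s$ and $b_{i-1}\geq 8s$.

Suppose first that $|U|\leq 8s$. Then every subset of $U$ has a small enough boundary. If
$|U|\leq 2$, take $U$ itself. Otherwise split $U$ into three parts of size at least
$\lfloor|U|/3\rfloor\geq|U|/5$, and take the three unions of two parts.

Now suppose that $|U|>8s$. Let $X$ be the union of the separators that
Definition~\ref{def:sep} gives for $S=U$ and for $S=\bnd U$, so $|X|\leq 2s<|U|$. Each
component of $G[U]-X$ contains at most half of $U$ and at most half of $\bnd U$. Merge the
components into as few groups as possible while keeping this property. At most three groups
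contain more than a quarter of $U$, and at most three contain more than a quarter of $\bnd U$.
At most one group does neither, since two such groups could be merged. So there are at most
seven groups $A$, and the sets $A\cup X$ cover the edges of $G[U]$. Since
$\bnd(A\cup X)\subseteq(A\cap\bnd U)\cup X$, they satisfy
\[
|A\cup X|\leq |U|/2+2s\leq 3|U|/4\leq k_{i-1}
\qquad\text{and}\qquad
|\bnd(A\cup X)|\leq 5s+2s\leq b_{i-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}\label{sec:proof}

\paragraph{Isolation scheme.}
For a number $R$ specified below, draw $a_1,\ldots,a_R$ independently and uniformly from
$\{0,\ldots,p-1\}$. Define
\[
\omega_0(e)\coloneqq 0,\qquad \omega_j(e)\coloneqq np\cdot\omega_{j-1}(e)+h_{a_j}(e),
\]
and output $\omega_R$.

Let $L=\Oh(\log n)$ be the least integer with $k_L\geq n$, and let $\delta\coloneqq 9^{-L}/n$.
For $i\in[L]$ choose an integer $r_i=\Oh(1+b_i/\log n)$ with
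\[
n^{r_i}\geq 6^{14b_i}/\delta .
\]
Put $R_i\coloneqq r_1+\cdots+r_i$, with $R_0=0$, and $R\coloneqq R_L$. The numbers $b_i$ are
all equal to $10c$ if $\alpha=0$, and otherwise grow geometrically up to
$b_L=\Oh(cn^\alpha)$. So the number of random bits is
\[
R\log p=\Oh\Big(\sum_{i=1}^L(b_i+\log n)\Big)=\Oh(B).
\]
The weights are below $(np)^R=2^{\Oh(B)}$ and can be computed in polynomial time.

\paragraph{Analysis.}
If $P$ has at most $n$ edges, then $h_{a_1}(P),\ldots,h_{a_j}(P)$ are the digits of
$\omega_j(P)$ in base $np$, most significant first. In particular,
$\Min(\omega_0)\supseteq\Min(\omega_1)\supseteq\cdots\supseteq\Min(\omega_R)$. We prove the
following for $i=0,\ldots,L$.

\IH{For each fixed $i$-piece $U$, we have $|\Tr(\omega_{R_i},U)|\leq 6^{|\bnd U|}$ except with
probability at most $9^i\delta$.}

The set $V$ is an $L$-piece with empty boundary. So the case $i=L$ says that
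$|\Min(\omega_R)|=1$ except with probability at most $1/n$, which is the theorem.

\paragraph{Base step.}
A $0$-piece $U$ has at most two vertices. If it contains no edge, there is one trace.
Otherwise there are at most two traces, and $\bnd U\neq\emptyset$ because $G$ is connected and
$n\geq 3$.

\paragraph{Induction step.}
Let $U$ be an $i$-piece and take $U_1,\ldots,U_q$ from Lemma~\ref{lem:cover}. Every cycle
satisfies $C[U]=C[U_1]\cup\cdots\cup C[U_q]$. So by the induction hypothesis, except with
probability at most $7\cdot 9^{i-1}\delta$, the family $\Tt\coloneqq\Tr(\omega_{R_{i-1}},U)$
satisfies
\begin{equation}\label{eq:few}
|\Tt|\leq\prod_{j=1}^q 6^{|\bnd U_j|}\leq 6^{7b_i}.
\end{equation}
This family depends only on $a_1,\ldots,a_{R_{i-1}}$. Fix these numbers so that~\eqref{eq:few}
holds. By Lemma~\ref{lem:hash}, the probability that some two members of $\Tt$ agree on all of
the next $r_i$ hash functions is at most $|\Tt|^2n^{-r_i}\leq\delta$. If no two do, then
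$\omega_{R_i}$ is injective on $\Tt$, and hence on its subfamily $\Tr(\omega_{R_i},U)$. By
Lemma~\ref{lem:weights}, this subfamily then has at most $6^{|\bnd U|}$ members. The total
failure probability is at most $7\cdot9^{i-1}\delta+\delta\leq 9^i\delta$. This proves
Theorem~\ref{thm:sep}, and with it Theorem~\ref{thm:main}.\qed

\section{Quasi-polynomial weights}\label{sec:small}

We prove Theorem~\ref{thm:small} for all $(c,\alpha)$-separable graphs, keeping the notation
of Section~\ref{sec:proof}. We replace the $r_i$ digits of scale $i$ by one random linear
combination of them, a device from~\cite{CRS,KS}. The result is too short to separate all
traces. However, Lemma~\ref{lem:weights} holds for every real weight function, so we may apply
it to a perturbation that exists only in the analysis.

\paragraph{Isolation scheme.}
Let $K\coloneqq Rnp/\delta$ and $M\coloneqq RKnp$. As $c\leq n$, both are $n^{\Oh(1)}$. In
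addition to $a_1,\ldots,a_R$, draw $\rho_1,\ldots,\rho_R$ independently and uniformly from
$[K]$. With $J_i\coloneqq\{R_{i-1}+1,\ldots,R_i\}$, define
\[
\xi_0(e)\coloneqq0,\qquad
\xi_i(e)\coloneqq M\cdot\xi_{i-1}(e)+\sum_{j\in J_i}\rho_j\,h_{a_j}(e),
\]
and output $\xi_L$. This uses $R\log(pK)=\Oh(B)$ random bits, and the weights are below
$M^L=n^{\Oh(\log n)}$.

\paragraph{Analysis.}
The sum over $J_i$ contributes less than $M$ to the weight of any cycle, so
$\Min(\xi_i)\subseteq\Min(\xi_{i-1})$. We prove the same induction hypothesis with $\xi_i$ in
place of $\omega_{R_i}$. The base step is unchanged.

For the induction step let $\Tt\coloneqq\Tr(\xi_{i-1},U)$. As before, except with probability
at most $7\cdot9^{i-1}\delta+\delta$, no two members of $\Tt$ agree on all $h_{a_j}$ with
$j\in J_i$. In that case
\[
\psi\coloneqq\sum_{j\in J_i}(np)^j\,h_{a_j}
\]
is injective on $\Tt$.

Next, take $j\in J_i$ and fix all random choices other than $\rho_j$. As a function of a real
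variable $\rho_j$, the least $\xi_i$-weight of a Hamiltonian cycle is a minimum of linear
functions with slopes $h_{a_j}(C)\in\{0,\ldots,np-1\}$. It therefore has fewer than $np$
breakpoints, and at any other point all minimizers have the same slope. By a union bound,
except with probability at most $Rnp/K=\delta$, every $h_{a_j}$ with $j\in J_i$ is constant on
$\Min(\xi_i)$. In that case $\psi$ is constant on $\Min(\xi_i)$.

Suppose that $\psi$ has both properties. By the second,
$\Min(\xi_i+\varepsilon\psi)=\Min(\xi_i)$ for all small $\varepsilon>0$. By the first,
$\xi_i+\varepsilon\psi$ is injective on $\Tt$ for all but finitely many $\varepsilon$. Choose
$\varepsilon$ for which both statements hold. Then the members of
\[
\Tr(\xi_i+\varepsilon\psi,U)=\Tr(\xi_i,U)\subseteq\Tt
\]
have pairwise different weights under $\xi_i+\varepsilon\psi$, so by Lemma~\ref{lem:weights}
there are at most $6^{|\bnd U|}$ of them. The failure probability is at most
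$7\cdot9^{i-1}\delta+2\delta\leq9^i\delta$.\qed

\section{A deterministic algorithm for minor-free graphs}\label{sec:alg}

As in~\cite{NPSW}, we try all weight functions of the scheme and count cycles modulo two. The
counting routine is a variant of the one in~\cite{Treedepth}. It combines
Cut\&Count~\cite{CutCount} with evaluation at field elements, which saves space as
in~\cite{LN}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The scheme of Theorem~\ref{thm:main}(c) lists $2^{\Oh(\sqrt n)}$ functions $\omega$ with
values below some $W=2^{\Oh(\sqrt n)}$. Let $\F$ be the smallest field of order $4^d>nW$, and
let $\Gamma\subseteq\F$ consist of the three cube roots of unity. Both can be found by
exhaustive search in time $2^{\Oh(\sqrt n)}$ and polynomial space. Let
\[
Z_\omega(z)\coloneqq\sum_C z^{\omega(C)}\in\F[z],
\]
where $C$ ranges over the Hamiltonian cycles of $G$. This polynomial has degree less than
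$|\F|$, and it is nonzero if $\omega$ is isolating. So $G$ is Hamiltonian if and only if
$Z_\omega(z)\neq0$ for some listed $\omega$ and some $z\in\F$. There are $2^{\Oh(\sqrt n)}$
such pairs, and it remains to compute $Z_\omega(z)$ for one of them.

Fix $x\in V$. We claim that $Z_\omega(z)$ is the coefficient of $\lambda^n$ in
\begin{equation}\label{eq:sum}
\sum_{\sigma}\ \sum_{y\colon V\to\Gamma}\ \prod_{v\in V}y(v)
\prod_{\substack{uv\in E\\ \sigma(u)=\sigma(v)}}
\big(1+\lambda\,y(u)\,y(v)\,z^{\omega(uv)}\big),
\end{equation}
where $\sigma$ ranges over the red/blue colorings of $V$ with $x$ red. Indeed, a coloring
$\sigma$ and a set $D$ of $n$ monochromatic edges contribute
$z^{\omega(D)}\prod_v\sum_{\gamma\in\Gamma}\gamma^{1+\deg_D(v)}$ to that coefficient. The inner
sum is $1$ if $\deg_D(v)\equiv2\pmod 3$, and $0$ otherwise. Since the degrees add up to $2n$,
only $2$-regular sets $D$ contribute. Such a set with $\kappa$ components is counted
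$2^{\kappa-1}$ times, so in characteristic two exactly the Hamiltonian cycles remain.

In~\eqref{eq:sum} every vertex $v$ has at most six states $(\sigma(v),y(v))$, and every factor
depends on one vertex or on the two ends of an edge. Given $U\subseteq V$ and states for its
neighbors outside $U$, we compute the sum, over all states of $U$, of the product of the
factors that involve a vertex of $U$. To do so, find a separator $X$ for $S=U$ and run through
the states of $X$. For each choice, recurse on the components of $G[U]-X$, and multiply the
results together with the remaining factors, which are now determined.

The call for $U=V$ returns~\eqref{eq:sum}. A call at depth $j$ has $|U|\leq n/2^j$ and makes
at most $n\cdot6^{\Oh(\sqrt{n/2^j})}$ further calls. So the total time is
$n^{\Oh(\log n)}\cdot 2^{\Oh(\sqrt n)}=2^{\Oh(\sqrt n)}$. The recursion has depth
$\Oh(\log n)$ and handles polynomials in $\F[\lambda]$ of degree at most $n^2$, so the space
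is polynomial.
\end{proof}

\section{Directions for further research}\label{sec:open}

Two questions of~\cite{NPSW} take a sharper form in view of this proof.
\begin{enumerate}
\item Can the weights be made polynomial? In Section~\ref{sec:small} a single scale already
needs only polynomial weights. The remaining loss comes entirely from giving each of the
$\Oh(\log n)$ scales priority over the next.
\item Is there an explicit scheme for graphs of constant treewidth with $o(\log^2n)$ random
bits and weights $n^{\Oh(\log n)}$? Our analysis spends $\Omega(\log n)$ fresh bits at every
scale, so one would have to reuse randomness between scales, perhaps with the ideas
of~\cite{MP}.
\end{enumerate}

\end{document}
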